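\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\Syl}{\operatorname{Syl}}
\title{Trace Formulae, Congruences and Reidemeister Zeta Functions of Residually Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all Reidemeister zeta functions of endomorphisms of finitely generated residually finite groups. For every such group we prove a trace formula for Reidemeister numbers. It gives Dold's congruences and an Euler product $\prod(1-z^n)^{-a_n}$ with integers $a_n\ge0$ and $a_1\ge1$. Conversely, every such product comes from an injective endomorphism of a two-generator residually finite group. In particular the zeta function can be algebraic and irrational, transcendental, or divergent. We also construct a finitely generated, residually finite, non-amenable group having an automorphism with finite Reidemeister number.
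\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Throughout, $\phi$ denotes an endomorphism of a group $G$. Elements $x,x'$ are \emph{$\phi$-conjugate} if $x=yx'\phi(y)^{-1}$ for some $y\in G$. The set of classes is $\cR(\phi)$, and its cardinality is the \emph{Reidemeister number} $R(\phi)$. When $\phi$ is induced on the fundamental group by a self-map of a compact connected polyhedron, $R(\phi)$ counts the fixed point classes of that map. One calls $\phi$ \emph{tame} if all the numbers $R(\phi^n)$ are finite, and then defines
$$R_\phi(z)=\exp\Big(\sum_{n\ge1}\frac{R(\phi^n)}{n}z^n\Big).$$

Fel'shtyn and Hill \cite{FH} treated products of a finite group with $\Z^k$, and finitely generated torsion free nilpotent groups. For these they proved trace formulae, the rationality of $R_\phi(z)$, and the congruences
$$\sum_{d\mid n}\mu(d)R(\phi^{n/d})\equiv0\pmod n .$$
They conjectured extensions to almost nilpotent groups. Rationality was subsequently established in \cite{DD,De,DP} for various torsion free virtually solvable groups of finite rank, and by Tertooy \cite{Te} for all virtually polycyclic groups. Irrational examples were known on infinitely generated Abelian groups; see the survey in \cite{De}.

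The congruences have usually been derived from the twisted Burnside--Frobenius theorem. That theorem is available for endomorphisms of polycyclic groups \cite{FT17} and for automorphisms of residually finite groups of finite Pr\"ufer rank \cite{Tr}. A version for automorphisms of finitely generated residually finite groups was announced in the preprint \cite{FT12}. We use none of these results.

In section 1 we prove a trace formula and the congruences for every endomorphism of every finitely generated residually finite group, assuming only that $R(\phi^n)$ is finite. We also show that the sum in the congruence is non-negative. For tame $\phi$ this gives
\begin{equation}\label{euler}
R_\phi(z)=\prod_{n\ge1}(1-z^n)^{-a_n},\qquad a_n\in\Z,\quad a_n\ge0,\quad a_1\ge1 .
\end{equation}

In section 2 we prove that there is no further restriction: every product (\ref{euler}) occurs, already for injective endomorphisms of two-generator groups. Thus the congruences extend to all finitely generated residually finite groups, while rationality does not.

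In section 3 we turn to automorphisms. Fel'shtyn and Hill expected injective endomorphisms of groups of exponential growth to have infinite Reidemeister number. The modern form of this expectation is that every automorphism of a finitely generated residually finite group has infinite Reidemeister number, provided that the group is not virtually solvable, or at least provided that it is not amenable. The latter statement was announced in \cite{FT12}, and both have since been treated as conjectures \cite{FT15,SV}. We give a counterexample to both.

\section{Reidemeister Numbers of Residually Finite Groups}

Let $\Gamma=\langle G,t\mid tgt^{-1}=\phi(g),\ g\in G\rangle$. Define $\deg:\Gamma\to\Z$ by $\deg t=1$ and $\deg G=0$. Its kernel $K$ is the direct limit of $G\xrightarrow{\phi}G\xrightarrow{\phi}\cdots$. Hence finitely many elements of $K$, and finitely many equations between them, can be realized in $G$ after conjugation by a high power of $t$.

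\begin{lemma}\label{classes}
For $n\ge1$, the map $x\mapsto xt^n$ identifies $\cR(\phi^n)$ with the set of $K$-conjugacy classes in $Kt^n$. The action of $\phi$ corresponds to conjugation by $t$, and $\phi^n$ acts trivially.
\end{lemma}

\begin{proof}
We have $y(xt^n)y^{-1}=yx\phi^n(y)^{-1}t^n$. Conjugating $kt^n$ by $t^n$ is the same as conjugating it by $k^{-1}$; likewise $\phi^n(x)=x^{-1}x\phi^n(x)$ is $\phi^n$-conjugate to $x$. Conjugation by high powers of $t^n$ now gives both surjectivity and injectivity.
\end{proof}

The next lemma goes back to Jabara \cite{Ja}; for endomorphisms see \cite{Se}.

\begin{lemma}\label{finite}
If $G$ is finitely generated and residually finite and $R(\phi^n)<\infty$, then the centralizer $C_K(\beta)$ is finite for every $\beta\in Kt^n$.
\end{lemma}

\begin{proof}
Take $m$ distinct elements of $C_K(\beta)$. After conjugation by a power of $t$ they give $m$ distinct solutions $y\in G$ of one equation $yx\phi^n(y)^{-1}=x$. These remain distinct in some finite quotient $Q$ of $G$ by a fully invariant subgroup. The twisted action of $Q$ on itself has $r\le R(\phi^n)$ orbits. If $c_1,\dots,c_r$ are the orders of their stabilizers, then $\sum 1/c_i=1$. As Landau observed, this bounds the $c_i$ in terms of $r$. One of the $c_i$ is at least $m$, so $m$ is bounded.
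\end{proof}

We can now prove the trace formula. For finite groups, formulae of this type are known; see \cite{ST} and compare \cite[Theorem 2]{FH}.

\begin{theorem}\label{trace}
Let $G$ be finitely generated and residually finite, and suppose that $R(\phi^n)<\infty$. Let $A$ be the operator induced by $\phi$ on the complex functions on $\cR(\phi^n)$. Then for every $d\mid n$,
$$R(\phi^d)=\#\operatorname{Fix}\big(\phi^d:\cR(\phi^n)\to\cR(\phi^n)\big)=\operatorname{Tr}A^d .$$
\end{theorem}

\begin{proof}
Let $K$ act by conjugation on the commuting pairs $(\alpha,\beta)\in Kt^d\times Kt^n$. Give each orbit the weight $1/|\text{stabilizer}|$; the stabilizers are finite by Lemma \ref{finite}. We compute the total weight in two ways. In both we use the following fact: if a finite group acts on a set of the same cardinality, the weights of the orbits add up to $1$.

Fix $\alpha$. The group $C_K(\alpha)\subset C_K(\alpha^{n/d})$ is finite, and the possible $\beta$ form the coset $\alpha^{n/d}C_K(\alpha)$. So each class of $\alpha$ contributes $1$, and the total is $R(\phi^d)$.

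Fix $\beta$. A suitable $\alpha$ exists exactly when $t^d\beta t^{-d}$ is $K$-conjugate to $\beta$, and then the possible $\alpha$ form a coset of $C_K(\beta)$. So the total is the number of classes in $Kt^n$ fixed by $t^d$. Now apply Lemma \ref{classes}.
\end{proof}

\begin{theorem}\label{congruence}
Under the same assumptions,
$$\sum_{d\mid n}\mu(d)R(\phi^{n/d})=na_n,$$
where $a_n$ is the number of $\phi$-orbits of length $n$ in $\cR(\phi^n)$. If $\phi$ is tame, then (\ref{euler}) holds.
\end{theorem}

\begin{proof}
The first statement is M\"obius inversion applied to Theorem \ref{trace}. For tame $\phi$ it gives $R(\phi^n)=\sum_{d\mid n}da_d$ for all $n$, which is the logarithmic derivative of (\ref{euler}). Finally $a_1=R(\phi)\ge1$.
\end{proof}

The same statements therefore hold for self-maps of a compact connected polyhedron with residually finite fundamental group.

\section{Reidemeister Zeta Functions}

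\begin{theorem}\label{main}
A power series is the Reidemeister zeta function of a tame endomorphism of a finitely generated residually finite group if and only if it has the form (\ref{euler}). The group can always be taken to have two generators, and the endomorphism to be injective.
\end{theorem}

\begin{corollary}
Each of the following is such a zeta function: the generating function for partitions, which has a natural boundary; the irrational algebraic function $(1-\sqrt{1-4z})/2z$; a series with radius of convergence zero.
\end{corollary}

\begin{proof}
For the first take $a_n=1$, and for the third $a_n=n!$. For the second let $a_n$ be the number of aperiodic cyclic words with $n$ zeros and $n$ ones, so that $R(\phi^n)=\frac12\binom{2n}{n}$.
\end{proof}

The second example shows that the dichotomy between rationality and a natural boundary, observed in earlier examples (see \cite{De}), also fails.

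Necessity in Theorem \ref{main} is Theorem \ref{congruence}. For sufficiency we select $a_n$ conjugacy classes of degree $n$ in $\Gamma$ and remove the unwanted classes one at a time. Following Osin \cite{Osi}, we adjoin a conjugating element and then equate it to a small cancellation word. Residual finiteness passes to the limit as in \cite{Osa}. The difficulty is to keep the selected classes distinct in a residually finite quotient. For this we adapt the notions of section and contraction from the theory of self-similar groups \cite{Ne}.

\subsection{Null quotients}

Let $\phi$ be an endomorphism of a group $M$. A \emph{null quotient} is a finite quotient of $M$ by a $\phi$-invariant normal subgroup, on which some power of $\phi$ is the trivial endomorphism. Any two null quotients factor through a third. We call $M$ \emph{residually null} if each non-trivial element survives in a null quotient.

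\begin{lemma}\label{roots}
Let $M$ be residually null and $\phi$ injective. In the associated group $\Gamma$, the centralizer of an element of positive degree is infinite cyclic and meets $K$ trivially.
\end{lemma}

\begin{proof}
After conjugation by a power of $t$, a centralizing element $y\in K$ satisfies $y=x\phi^n(y)x^{-1}$ with $x,y\in M$. Then $y$ is conjugate to $\phi^{jn}(y)$ for all $j$, so it dies in every null quotient. Hence $y=1$, and $\deg$ embeds the centralizer in $\Z$.
\end{proof}

Call an element of positive degree \emph{primitive} if it generates its centralizer. By the lemma, each element of positive degree is a positive power of exactly one primitive element, and its roots are unique.

A family of elements $x_ct^{n_c}$, with $x_c\in M$ and $n_c\ge1$, is \emph{independent} if the elements
\begin{equation}\label{phases}
\phi^i(x_c)t^{n_c},\qquad 0\le i<n_c,
\end{equation}
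indexed by the pairs $(c,i)$, are pairwise non-conjugate under $M$. In the situation of Lemma \ref{roots}, this means precisely that the members are primitive and pairwise non-conjugate in $\Gamma$, by Lemma \ref{classes}.

\subsection{Small cancellation models}

Let $F=\langle a\rangle*\langle b\rangle$ be free. A \emph{list} is a finite sequence of pairs $(W_r,T_r)$ of elements of $F$ such that $T_1=a$, $T_2=b$, and each $W_r$ has the form
$$a^{i_1}b^{j_1}\cdots a^{i_N}b^{j_N},\qquad N\ge500 .$$
All the exponents in all the $W_r$ must be positive and pairwise distinct. Define $\phi$ on $F$ by $\phi(a)=W_1$ and $\phi(b)=W_2$. Lists will only be extended, so this endomorphism never changes.

A \emph{model} of the list is a finitely generated group $M$, with an endomorphism $\phi$ and an equivariant homomorphism $F\to M$, in which $W_r=\phi(T_r)$ for all $r$. Let $h\mapsto h^*$ be an isomorphism from $M$ to a copy $M^*$, and put
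$$\Psi(M)=\big(\langle a\rangle*\langle b\rangle*M^*\big)\big/\langle\!\langle\, W_r(T_r^*)^{-1}\rangle\!\rangle .$$
The map $F\to M$ and the rule $h^*\mapsto\phi(h)$ define a homomorphism $\epsilon:\Psi(M)\to M$. With the endomorphism $u\mapsto\epsilon(u)^*$, the group $\Psi(M)$ is again a model, and $\epsilon$ is equivariant. The construction is functorial. If $\phi^m$ is trivial on $M$, then $\phi^{m+1}$ is trivial on $\Psi(M)$.

A \emph{letter} is a non-trivial element of one of the three free factors. A word is \emph{normal} if adjacent letters lie in different factors. A \emph{relator} is a cyclic permutation of the normal word for $(W_r(T_r^*)^{-1})^{\pm1}$. Relators have at least $1000$ letters. Since the exponents are distinct, a piece has at most three letters, so the condition $C'(1/100)$ holds. We use two known results on such quotients of free products.

\begin{itemize}
\item[(A)] A non-empty normal word representing $1$ contains a subword $V$ such that some relator has the form $\rho=VU$ with $|V|>\frac9{10}|\rho|$. In particular the factors embed \cite[Theorem V.9.3]{LS}.
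\item[(B)] A quotient of a free product of finitely many finitely generated residually finite groups by finitely many $C'(1/6)$ relators is residually finite \cite[Theorem 1.1]{EN}. We need this only for $\Psi(Q)$ with $Q$ finite.
\end{itemize}

A normal word is \emph{reduced} if it contains no more than two thirds of any relator as a subword. Shortest words are reduced, and non-empty reduced words are non-trivial by (A). Put $E=\{1\}\cup\{T_r^{\pm1}\}\subset M$. For a reduced word $w$, let $\Syl(w)\subset M$ consist of $1$ and of all $h$ such that $h^*$ is a letter of $w$.

\begin{lemma}\label{lift}
Let $w$ be reduced, and let $f:M\to Q$ be a homomorphism of models which kills no non-trivial element of $\Syl(w)E$. Then the image of $w$ is reduced. If moreover $Q$ is a null quotient and $w$ is non-empty, then $w$ survives in a null quotient of $\Psi(M)$.
\end{lemma}

\begin{proof}
No letter of $w$ or of a relator becomes trivial. A letter $h^*$ of $w$ becomes equal to $(T_r^*)^{\pm1}$ only if it was so already. This proves the first claim. In the second case $w\ne1$ in $\Psi(Q)$, and a power of $\phi$ is trivial on $\Psi(Q)$. By (B), $w$ survives in a quotient of $\Psi(Q)$ by a fully invariant subgroup of finite index.
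\end{proof}

Call $M$ \emph{stable} if $\epsilon$ is an isomorphism. Then $\phi$ is injective, and we identify $M^*$ with $Y=\phi(M)$.

The \emph{group of the list} is the quotient $G$ of $F$ by the intersection of the kernels of all null quotients that are models. It is the largest residually null model generated by $a,b$. \emph{It is stable.} Indeed, $\Psi(G)$ is generated by $a,b$, since $a^*=W_1$ and $b^*=W_2$. It is residually null by Lemma \ref{lift}, and it maps onto $G$.

\subsection{Sections and contraction}

Let $M$ be stable, and consider its Cayley graph with respect to the set of all letters. Let $\Pi(u)$ be the set of points of $Y$ nearest to $u$. Define the set of \emph{sections} of $h\in M$ by
$$S(h)=\{1\}\cup\{\phi^{-1}(z^{-1}z'):\ u\in M,\ z\in\Pi(u),\ z'\in\Pi(uh)\}.$$
We apply $S$ to sets by taking unions, and write $S^m$ for its iterates. Directly from the definition,
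\begin{equation}\label{sub}
S(gh)\subset S(g)S(h),\qquad h\in S(\phi(h)).
\end{equation}

\begin{lemma}\label{proj}
If the reduced word $w$ represents $h$, then
$$S(h)\subset E\,\Syl(w)\,E\qquad\text{and}\qquad \Syl(w)\subset E\,S(h)\,E .$$
In particular $S(h)$ is finite.
\end{lemma}

\begin{proof}
Consider the path labelled $w$ from $u$ to $uh$. If it meets $Y$, let $u_0$ be its first vertex in $Y$. Otherwise let $u_0$ be any of its vertices nearest to $Y$. We claim that $z_0^{-1}z\in\phi(E)$ for all $z\in\Pi(u)$ and $z_0\in\Pi(u_0)$.

Let $w_1$ be the label of the path from $u$ to $u_0$. Let $\alpha,\alpha_0$ be shortest words leading from $z$ to $u$ and from $z_0$ to $u_0$. If $w_1$ and $\alpha_0$ end with letters of the same factor, then the vertex preceding $u_0$ is also within $|\alpha_0|$ of $z_0$, and we may replace $u_0$ by it. So assume that they do not. Neither $\alpha$ nor $\alpha_0$ begins with a letter of $Y$, and if $\alpha_0$ is empty then $w_1$ does not end with one. Hence, if $z\ne z_0$, the word
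$$w_1\,\alpha_0^{-1}\,(z_0^{-1}z)\,\alpha$$
is normal and represents $1$. Take $V$ and $\rho=VU$ as in (A). If $V$ contains the letter $z_0^{-1}z$, the claim follows. Otherwise, since $w_1,\alpha_0,\alpha$ are reduced, $V=V_1V_2$, where $V_1$ is a non-empty final part of $w_1$ and $V_2$ is an initial part of $\alpha_0^{-1}$. Moreover $|V_2|>(\frac9{10}-\frac23)|\rho|>|U|$. The initial vertex of $V_1$ is then within $|U|+|\alpha_0|-|V_2|<|\alpha_0|$ of $Y$. This contradicts the choice of $u_0$ and proves the claim.

Now apply the claim from both ends of the path, and let $z'\in\Pi(uh)$. If the path misses $Y$, we get $z^{-1}z'\in\phi(E^2)$. If it meets $Y$, the part between its first and last vertices in $Y$ is empty or a single letter of $Y$. For otherwise, multiplying that part by the inverse of its value, we would contradict (A). Thus $z^{-1}z'$ equals this letter, or $1$, up to a factor from $\phi(E)$ on each side. Every letter of $w$ from $Y$ occurs in this way for a suitable $u$.
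\end{proof}

Let $\|\cdot\|$ be word length with respect to a finite generating set. A stable model is \emph{contracting} if there are $m,\ell\ge1$ with
\begin{equation}\label{contr}
\|g\|\le\tfrac12\|h\|+\ell\qquad\text{for all } h\in M,\ g\in S^m(h).
\end{equation}
Part (i) of the next lemma shows that this property does not depend on the generating set.

\begin{lemma}\label{bound}
Suppose that (\ref{contr}) holds.

(i) For each finite $B\subset M$ there are a constant $C$ and numbers $\varepsilon_j\to0$ such that $\|h_j\|\le\varepsilon_j\|h_0\|+C$ for every sequence with $h_{j+1}\in BS(h_j)B$.

(ii) If $y=x\phi^n(y)x'^{-1}$ with $n\ge1$, then $\|y\|\le\|x_m\|+\|x'_m\|+4\ell$. Here $x_m=x\phi^n(x)\cdots\phi^{(m-1)n}(x)$, and $x'_m$ is defined similarly.
\end{lemma}

\begin{proof}
(i) By (\ref{sub}) and the finiteness of sections, $\|h_{j+1}\|$ is bounded linearly in $\|h_j\|$, and $h_{j+m}\in B'S^m(h_j)B'$ for a fixed finite set $B'$. Iterate (\ref{contr}).

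(ii) We have $\phi^{mn}(y)=x_m^{-1}yx'_m$, so $y\in S^{mn}(x_m^{-1}yx'_m)$. Hence $\|y\|\le\frac12(\|x_m\|+\|y\|+\|x'_m\|)+2\ell$.
\end{proof}

\begin{lemma}\label{base}
The group of a list with two entries is contracting.
\end{lemma}

\begin{proof}
Use the generators $a,b$, so that $E=\{1,a^{\pm1},b^{\pm1}\}$. Start with a shortest word for $h$ in these generators and put it in normal form. As long as possible, replace more than two thirds of a relator by the inverse of the remainder, and normalize. Each step lowers the number of letters outside $Y$ by more than $300$. It introduces at most one letter of $Y$, which lies in $\phi(E)$. So the final reduced word $w$ satisfies $\|g\|\le\|h\|/300$ for $g\in\Syl(w)$. Apply Lemma \ref{proj}.
\end{proof}

\begin{lemma}\label{new}
If the group $G$ of a list is contracting, then any finite independent family can be enlarged by an element of any given degree $n\ge1$.
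\end{lemma}

\begin{proof}
We try $xt^n$ with $x=a^j$, $j\ge1$. These elements $x$ are distinct, and $S(x^{\pm1})\subset E^2$. Independence can fail only through an equation
$$y=x\phi^n(y)x'^{-1},\qquad y\in G,$$
where $x'$ is either one of the finitely many $\phi^i(x_c)$ in (\ref{phases}), or $\phi^i(x)$ with $0<i<n$. Lemma \ref{proj} gives $S(\phi^i(x))\subset E\{1,\phi^{i-1}(x)\}E$. So in both cases $S^n(x^{-1})$ and $S^n(x')$ lie in a finite set $B\ni1$ independent of $j$. Then $y\in BS^n(y)B$, and Lemma \ref{bound}(i), applied to a periodic sequence, bounds $\|y\|$ independently of $j$.

In the first case $x=yx'\phi^n(y)^{-1}$. In the second,
$$x\in S^i\big(y^{-1}x\phi^n(y)\big)\subset S^i(y^{-1})\,S^i(x)\,S^i(\phi^n(y)).$$
Either way $x$ lies in a finite set independent of $j$. So all large $j$ are suitable.
\end{proof}

\subsection{Removing a conjugacy class}

In this subsection $G$ is the group of a list and is contracting. We are given a finite independent family containing $t$. We are also given a primitive element $\gamma=xt^n$, with $x\in G$, which is not conjugate in $\Gamma$ to a member of the family. In particular $\gamma$ is not conjugate to $t^n$.

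Let $H=G*F(p_1,\dots,p_n)$, where the second factor is free. Extend $\phi$ by
$$\phi(p_j)=p_{j+1}\quad(j<n),\qquad \phi(p_n)=\phi(x)^{-1}p_1 .$$
The element $s=xp_n$ satisfies $\phi^j(s)=p_j$ for $1\le j\le n$, and $s=x\phi^n(s)$. Thus $st^ns^{-1}=\gamma$ in the extension of $H$ by $t$. More generally,
\begin{equation}\label{ends}
\gamma_jp_j=p_jt^n,\qquad\text{where }\gamma_j=t^j\gamma t^{-j}=\phi^j(x)t^n .
\end{equation}

\begin{proposition}\label{free}
The model $H$ is stable, contracting and residually null. Every null quotient of $G$ extends to $H$, and the given family remains independent over $H$.
\end{proposition}

\begin{proof}
We have $\Psi(H)=\Psi(G)*F(p_1^*,\dots,p_n^*)$, and $\epsilon$ maps this isomorphically onto $H$. So $H$ is stable, and $Y=\phi(G)*F(p_1,\dots,p_n)$. We use the generators $a,b,p_1,\dots,p_n$, and write $S_G$ for sections in $G$.

\emph{Segments.} Each $h\in H$ has a unique form $u_0P_1u_1\cdots P_ku_k$ with $u_i\in G$, $P_i\in\{p_j^{\pm1}\}$, and no cancellation. Call the $u_i$ \emph{segments}; they are \emph{inner} if $0<i<k$. By (\ref{ends}), each $P=p_j^{\pm1}$ has a left end $\lambda$ and a right end $\lambda'$ with $\lambda P=P\lambda'$. One end is $t^n$ and the other is $\gamma_j$.

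For an inner segment $u$ between $P$ and $P'$, let $\delta$ be the right end of $P$ and $\delta'$ the left end of $P'$. Call $u$ \emph{critical} unless $\delta=\delta'=t^n$. Of two consecutive inner segments, at least one is critical.

If $u\in\phi(G)$, then $\phi^{-1}(PuP')$ has exactly one inner segment, which we call the \emph{successor} of $u$. It is critical exactly when $u$ is. Recall that $\phi^{-1}(p_j)=p_{j-1}$ for $j>1$ and $\phi^{-1}(p_1)=xp_n$. Over $n$ steps, $p_j$ therefore returns to itself and acquires the left factor $t^{j-n}xt^{n-j}=t^{-n}\gamma_j$. So the $n$-th successor of $u$, if it exists, is $\delta^{-1}u\delta'$, and lies between $P$ and $P'$ again. We claim:

\smallskip
$(*)$ \emph{If $u$ has infinitely many successors, then $u=1$ and $u$ is not critical.}
\smallskip

The successors are bounded by Lemma \ref{bound}(i) for $G$. Hence $\delta^{-e}u\delta'^e=u$ for some $e>0$, and $\delta=u\delta'u^{-1}$ by uniqueness of roots. Since $\gamma$ is not conjugate to $t^n$, either both or neither of $\delta,\delta'$ equal $t^n$. If both do, $u=1$ by Lemma \ref{roots}. If $\delta=\gamma_i$ and $\delta'=\gamma_j$, then $t^{-i}ut^j$ centralizes the primitive element $\gamma$. This forces $i=j$ and $u=1$, so that $PuP'$ cancels, which is excluded. This proves $(*)$.

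\emph{Sections.} Substitute reduced words for the segments of $h$, and multiply together adjacent letters from $Y$. The resulting word $w$ is reduced, because a letter involving some $p_j$ belongs to no relator. By Lemma \ref{proj} for $G$, there is a fixed finite set $B\subset G$ such that every $g\in E\,\Syl(w)\,E$, and in particular every $g\in S(h)$, has the following description.
\begin{itemize}
\item The symbols $p_j^{\pm1}$ of $g$ come from a consecutive, possibly empty, block of the $P_i$.
\item The inner segments of $g$ are the successors of the segments inside that block.
\item The segments of $g$ lie in sets $BS_G(u_i)B$, with a different $i$ for each segment.
\end{itemize}

\emph{Contraction.} Take $C$ and $\varepsilon_j$ from Lemma \ref{bound}(i) for $G$ and $B$, and put $L=8(C+1)$. By $(*)$ we can choose $m$ so that $\varepsilon_m\le\frac14$ and no critical segment of length at most $L$ has $m$ successors. An element $g\in S^m(h)$ then has at most $\|h\|/L$ critical segments. So it contains $k'\le2\|h\|/L+2$ symbols $p_j^{\pm1}$. Therefore
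$$\|g\|\le\tfrac14\|h\|+(C+1)(k'+1)\le\tfrac12\|h\|+3(C+1).$$

\emph{Null quotients.} In a null quotient of $G$ the product $\bar s=x\phi^n(x)\phi^{2n}(x)\cdots$ is finite, and $p_j\mapsto\phi^j(\bar s)$ extends the quotient equivariantly to $H$. Let $N$ be the intersection of the kernels of all null quotients of $H$. It follows that $N\cap G=1$.

Suppose that $N\ne1$, and choose $1\ne h\in N$ with $k$ minimal; then $k\ge1$. Since $H=\Psi(H)$, Lemma \ref{lift} shows that the finite set $\Syl(w)E$ contains a non-trivial element of $N$. By minimality that element retains all $k$ symbols. Repeating the argument, we see that every inner segment of $h$ has infinitely many successors. By $(*)$, either $k=1$, or $h=u_0p_ip_j^{-1}u_2$ with $i\ne j$.

Thus $p_i$ or $p_ip_j^{-1}$ is congruent modulo $N$ to some $g\in G$. By (\ref{ends}), $\phi^i(x)\phi^n(g)$ is congruent to $g$, or to $g\phi^j(x)$, respectively. As $N\cap G=1$, this congruence is an equality. In the first case $\gamma$ is conjugate to $t^n$, and in the second it is not primitive. Both are impossible, so $N=1$.

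\emph{Independence.} Let $\delta,\delta'$ now be two of the elements (\ref{phases}), of the same degree $d$, and suppose that $\delta=y\delta'y^{-1}$ with $y=u_0P_1\cdots P_ku_k$ and $k\ge1$. Let $\lambda_i,\lambda_i'$ be the ends of $P_i$. Then
$$y=\delta^ny\delta'^{-n}=(\delta^nu_0\lambda_1^{-d})\,P_1\,(\lambda_1'^{\,d}u_1\lambda_2^{-d})\,P_2\cdots P_k\,(\lambda_k'^{\,d}u_k\delta'^{-n}).$$
Each bracket lies in $G$, and there is no cancellation. Comparing first segments gives $\delta^n=u_0\lambda_1^du_0^{-1}$. So the primitive element $\delta$ is conjugate in $\Gamma$ to $\gamma$ or to $t$, and hence $\delta=t$. The last segments give $\delta'=t$ in the same way. So distinct elements (\ref{phases}) remain non-conjugate.
\end{proof}

We now eliminate the new generators.

\begin{proposition}\label{step}
Let $Q_0$ be a null quotient of $G$. The list can be extended so that its new group $G_1$ is contracting, the map $G\to Q_0$ factors through $G_1$, the family remains independent over $G_1$, and $\gamma$ becomes conjugate to $t^n$.
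\end{proposition}

\begin{proof}
Let $X\subset H$ be a finite set, to be specified below. By Proposition \ref{free} there is a null quotient $Q$ of $H$ which kills no non-trivial element of $X$, and through which an extension of $G\to Q_0$ factors. The group $Q$ is generated by $a,b$, since $s=x\phi^n(x)\cdots$ in $Q$.

Write the image of $p_j$ in $Q$ as a word $V_j=a^{i_1}b^{j_1}\cdots a^{i_N}b^{j_N}$ with $N\ge500$. By adding multiples of $|Q|$, make the exponents of $V_1,\dots,V_n$ new, distinct, and as large as we please. Add to the list the pairs $(V_j,V_{j-1})$ for $j>1$, and the pair $(V_1,xV_n)$, where $x$ is lifted to $F$.

The quotient map $G\to G_1$ and the rule $p_j\mapsto V_j$ define an equivariant surjection $f:H\to G_1$. In particular $\gamma$ becomes conjugate to $t^n$. Since $Q$ is a model of the new list, $H\to Q$ factors through $f$. Hence $f$ kills no non-trivial element of $X$. We measure length in $G_1$ by the images of the generators of $H$.

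Put $E_1=E\cup\{p_1,\dots,p_{n-1},xp_n\}^{\pm1}\subset H$ and $B=E_1^2$. Then $f(E_1)$ is the set $E$ of the new list. By Lemma \ref{bound}(i) for $H$, there are positive integers $m,\ell,D$ such that every sequence with $\|h_0\|\le2\ell$ and $h_{j+1}\in BS(h_j)B$ satisfies
$$\|h_j\|\le D\ \text{ for all } j,\qquad \|h_m\|\le\ell .$$
These integers do not depend on $X$ or on the $V_j$.

For each $h\in H$ with $\|h\|\le D$ fix a reduced word $w_h$. Require $X$ to contain all the sets $\Syl(w_h)E$. Require the new exponents to exceed the absolute values of all exponents in the $w_h$. Then $f(w_h)$ is reduced for the new list: Lemma \ref{lift} deals with the old relators, and $f(w_h)$ contains no two consecutive letters of a new relator. Lemma \ref{proj}, applied in $G_1$ and in $H$, gives
$$S(f(h))\subset f\big(E_1\Syl(w_h)E_1\big)\subset f\big(BS(h)B\big)\qquad(\|h\|\le D).$$
So $S^m$ maps the ball of radius $2\ell$ in $G_1$ into the ball of radius $\ell$. Cut an arbitrary word into blocks of length at most $2\ell$ and use (\ref{sub}). This proves (\ref{contr}) for $G_1$, with the constants $m,\ell$ already fixed.

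Finally let $x't^d$ and $x''t^d$ be distinct elements of (\ref{phases}). By Lemma \ref{bound}(ii), a solution of $y=x'\phi^d(y)x''^{-1}$ in $G_1$ has length at most a constant $D'$ that is independent of $X$ and the $V_j$. Require also that $X$ contain $y^{-1}x'\phi^d(y)x''^{-1}$ for all these pairs and all $y\in H$ with $\|y\|\le D'$. These elements are non-trivial by Proposition \ref{free}, so there is no solution in $G_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let the integers $a_n$ be given, and enumerate the pairs $(v_k,d_k)\in F\times\{1,2,\dots\}$. Begin with a list of two entries, whose group is contracting by Lemma \ref{base}, and with the family $\{t\}$. At stage $k$ we do three things.

\begin{enumerate}
\item Using Lemma \ref{new}, enlarge the family until it has exactly $a_k$ members of degree $k$.
\item Choose a null quotient $Q_k$ of the current group through which $Q_{k-1}$ factors (if $k>1$), and which kills no non-trivial element of length at most $k$ in $a,b$.
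\item Take the primitive root of $v_kt^{d_k}$, and conjugate it by a power of $t$ into the form $\gamma=xt^n$ with $x$ in the current group. If $\gamma$ is not conjugate to a member of the family, apply Proposition \ref{step} with the quotient $Q_k$.
\end{enumerate}

Let $G$ be the direct limit of the resulting quotients of $F$. Every $Q_k$ is a quotient of $G$, so $G$ is residually null, and in particular residually finite. An equation in $G$ holds at some finite stage. Hence $\phi$ is injective on $G$, and the full family is independent.

By step 3, every element of $Gt^n$ is conjugate in $\Gamma$ to a power of a member of the family. It is therefore $K$-conjugate to an element
$$\big(\phi^i(x_c)t^{n_c}\big)^{n/n_c},\qquad n_c\mid n,\quad 0\le i<n_c .$$
No two of these are $K$-conjugate, by independence and uniqueness of primitive roots. Lemma \ref{classes} now gives $R(\phi^n)=\sum_{d\mid n}da_d$, which is (\ref{euler}).\qed

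\section{Automorphisms of Non-Amenable Groups}

The endomorphisms just constructed are not surjective, since their groups have non-trivial null quotients. For automorphisms we use a different construction. Its functions with sparse support come from the embedding theorems of Neumann and Neumann \cite{NN} and Wilson \cite{Wi}.

\begin{theorem}\label{auto}
There is a finitely generated residually finite group which contains a free group of rank two and has an automorphism $\phi$ with $R(\phi)=16$.
\end{theorem}

\begin{proof}
Call a group with an automorphism $\alpha$ \emph{good} if each of its elements has the form $y\alpha(y)^{-1}$. This property passes to equivariant quotients, products, direct sums and extensions. A finite group on which $\alpha$ fixes only $1$ is good.

\emph{Step 1.} For primes $p\ge11$ put $\Lambda_p=\mathbb F_p[X]/(X^{\lfloor\log_2p\rfloor})$ and $\Lambda=\prod\Lambda_p$. Let $\alpha$ be the automorphism $X\mapsto2X$. Then $1-\alpha$ is bijective on $X\Lambda_p$. So $\alpha$ fixes only $1$ in the kernel $P_p$ of $SL_2(\Lambda_p)\to SL_2(\mathbb F_p)$.

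For an additive subgroup $I\subset X\Lambda$, let $H_I\subset\prod P_p$ be generated by the elementary matrices $e_{12}(I)$ and $e_{21}(I)$. Put $H=H_{X\Lambda}$. We claim that $[H,H]$ is the group $D$ of matrices in $\prod P_p$ with diagonal entries $\equiv1$ modulo $X^2$ and other entries $\equiv0$ modulo $X^3$.

The off-diagonal entries modulo $X^3$ are additive on $H$, so $[H,H]\subset D$. For $u,v\in X\Lambda$ and $d=1+uv$ we have
$$e_{12}(u)e_{21}(v)=e_{21}(v/d)\,\mathrm{diag}(d,d^{-1})\,e_{12}(u/d).$$
So $H$ contains these diagonal matrices for all $d\in1+X^2\Lambda$. Commutators with the one for $d=1+X^2$ give $e_{12}(X^3\Lambda),e_{21}(X^3\Lambda)\subset[H,H]$. The displayed identity then puts the diagonal matrices in $[H,H]$ too. These three types generate $D$, which proves the claim.

Being a product of invariant subgroups of the $P_p$, the group $D$ is good. By repeatedly adjoining countably many elements, we obtain a countable subgroup $I=\{r_1,r_2,\dots\}\ni X$, invariant under $\alpha^{\pm1}$ and $(1-\alpha)^{-1}$, such that $[H_I,H_I]$ is good. Let $\bar H$ be the image of $H_I$ in $\prod P_p/\bigoplus P_p$. As $\Z[X]$ embeds in $\Lambda/\bigoplus\Lambda_p$, the matrices $e_{12}(X),e_{21}(X)$ generate a free subgroup of rank two in $\bar H$.

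\emph{Step 2.} Choose $N_p>4^{p+1}$ divisible by the order of $1-\alpha$ on $X\Lambda_p$, and put $\Omega_p=(\Z/N_p)^3$. The group $A=\Z^3\times\Z$ acts on $\prod_pP_p^{\Omega_p}$, the first factor by translations and the second through $\alpha$. Define $f=(f_p)$ and $g=(g_p)$ by
$$f_p(4^i,k,0)=e_{12}\big((1-\alpha)^kr_i\big)_p,\qquad g_p(-2\cdot4^i,0,k)=e_{21}\big((1-\alpha)^kr_i\big)_p$$
for $1\le i\le p$ and $k\in\Z/N_p$, with value $1$ elsewhere. Let $J_f,J_g$ be the Abelian groups generated by the $A$-orbits of $f,g$, and let $J=\langle J_f,J_g\rangle$. We show that $J$ is good.

On each of $J_f,J_g$ the map $1-\alpha$ agrees with a translation, so it is bijective. Hence $J/[J,J]$ is good. Put $\Sigma=\bigoplus_pP_p^{\Omega_p}$. The group $[J,J]\cap\Sigma$ is a union of finite invariant subgroups, so it is good. It remains to consider $[J,J]$ modulo $\Sigma$.

Evaluation at any $z\in\Z^3$ maps $J$ onto $\bar H$; in particular $J$ contains a free group of rank two. The integers $4^i+2\cdot4^j$ are distinct for distinct pairs $(i,j)$. So, for all large $p$, the supports of given $A$-translates of $f$ and $g$ meet in at most one point, which is the reduction of a fixed $z\in\Z^3$. Modulo $\Sigma$, their commutator is trivial or is supported at $z$, with value $[e_{12}(r),e_{21}(r')]$ for some $r,r'\in I$. All $z,r,r'$ occur. Taking the normal closure in $J$, we find that the image of $[J,J]$ modulo $\Sigma$ is $\bigoplus_{z\in\Z^3}[\bar H,\bar H]$. This is good, and hence so is $J$.

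\emph{Step 3.} Let $G=(J\times J)\rtimes A$, where $q\in A$ acts by $(y_1,y_2)\mapsto(q(y_1),q^{-1}(y_2))$. It is generated by $A$ and the two copies of $f$ and $g$. It embeds in the product of the virtually Abelian groups $(P_p^{\Omega_p})^2\rtimes A$, so it is residually finite. The formulae
$$\phi(y_1,y_2)=(\alpha(y_2),y_1),\qquad\phi(q)=q^{-1}$$
define an automorphism of $G$. For $y=(y_1,y_2)$ we have
$$yq\phi(y)^{-1}=\big(y_1\,q\alpha(y_2)^{-1},\ y_2\,q^{-1}(y_1)^{-1}\big)\,q .$$
Given $(x_1,x_2)\in J\times J$, solve $y_1\alpha(y_1)^{-1}=x_1\,q\alpha(x_2)$ in $J$ and put $y_2=x_2\,q^{-1}(y_1)$. The right side then becomes $(x_1,x_2)q$. So every coset of $J\times J$ lies in one $\phi$-conjugacy class, and $R(\phi)=|\Z^4/2\Z^4|=16$.
\end{proof}

\section{Concluding remarks and open questions}

Theorem \ref{main} settles the problem for endomorphisms of finitely generated residually finite groups. It leaves two natural subclasses open.

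The first is that of finitely presented groups. Our groups are obtained by imposing infinitely many relations, so we have not produced a self-map of a compact polyhedron with irrational Reidemeister zeta function.

The second is that of automorphisms. The automorphism in Theorem \ref{auto} is not tame, because its square acts trivially on $\Z^4$. We do not know whether a finitely generated residually finite group with a tame automorphism must be virtually nilpotent. If so, rationality for these automorphisms would follow from \cite{Te}.

\end{document}
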